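\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ui}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rr}{\mathcal{R}}
\newcommand{\Sc}{\mathcal{S}_c}
\newcommand{\G}{\mathcal{G}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ls}{\lesssim}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}
\let\Re=\undefined
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\begin{document}

\title[The mKdV limit of Ablowitz--Ladik at sharp regularity]{The modified Korteweg--de Vries limit of the Ablowitz--Ladik system at sharp regularity}
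\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Killip, Ouyang, Visan, and Wu derived the complex modified Korteweg--de Vries equation as a continuum limit of the Ablowitz--Ladik system for $H^1$ initial data, with convergence in $H^s$ for $s<1$. We prove that for every $s>-\frac12$, initial data in $H^s(\R)$ lead to convergence in $H^s(\R)$, uniformly on bounded time intervals, and that this is false for every $s\leq-\frac12$. The data may be large and the equation focusing or defocusing. The same argument yields the cubic Schr\"odinger limit for all $s>-\frac12$.

The main step is a stability theorem for the Jost solutions of the lattice, which is proved using subharmonicity and Liouville's theorem.
\end{abstract}

\maketitle

\section{Introduction}

We study long waves in the Ablowitz--Ladik system \cite{AL1,AL2},
\begin{equation}\label{AL}\tag{AL}
\ui\partial_\tau u_n=-(u_{n-1}-2u_n+u_{n+1})+u_nv_n(u_{n-1}+u_{n+1}),\qquad v_n=\pm\overline u_n .
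\end{equation}
Upper signs always refer to the defocusing model and lower signs to the focusing one. We write $\tau$ for time on the lattice and $t$ for time in the continuum.

The equation seen in the continuum limit depends on which frequencies are excited. Near a critical point of the dispersion relation $2-2\cos\theta$, it is
\begin{equation}\label{NLS}\tag{NLS}
\ui\partial_t\psi=-\partial_x^2\psi\pm2|\psi|^2\psi .
\end{equation}
Killip, Ouyang, Visan, and Wu proved this for $L^2$ data in \cite{KOVW1}. In \cite{KOVW2}, they showed that the inflection point $\theta=\frac\pi2$ produces the complex modified Korteweg--de Vries equation
\begin{equation}\label{mKdV}\tag{mKdV}
\partial_t\phi=-\partial_x^3\phi\pm6|\phi|^2\partial_x\phi .
\end{equation}

Let us recall their setting. The substitution $\alpha_n=(-\ui)^ne^{2\ui\tau}u_n$ moves the inflection point to the origin and turns \eqref{AL} into
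\begin{equation}\label{mAL}\tag{mAL}
\partial_\tau\alpha_n=-(1-\alpha_n\beta_n)(\alpha_{n+1}-\alpha_{n-1}),\qquad\beta_n=\pm\overline\alpha_n .
\end{equation}
Given a lattice spacing $0<h\leq1$, a sequence $c\in\ell^2(\Z)$ is identified with the band-limited function $\rr c$ defined by
\[
\wh{\rr c}(\xi)=\wh c(h\xi)\,\mathbf 1_{[-\pi,\pi]}(h\xi),\qtq{so that}c_n=h[\rr c](hn).
\]
A solution of \eqref{mAL} is then viewed on the time scale $h^{-3}$, in the frame moving with the group velocity:
\begin{equation}\label{phih}
\phi^h(t,x):=\bigl[\rr\alpha(3h^{-3}t)\bigr](x+6h^{-2}t).
\end{equation}
The main theorem of \cite{KOVW2} concerns $\phi_0\in H^1(\R)$ and the initial data
\begin{equation}\label{data}
\alpha_n(0)=h\bigl[P_{\leq\frac\pi{2h}}\phi_0\bigr](hn),
\end{equation}
where $P_{\leq N}$ is a Littlewood--Paley projection. It states that $\phi^h$ converges to the solution of \eqref{mKdV} with data $\phi_0$, strongly in $H^s$ for $s<1$ and weakly in $H^1$, on bounded time intervals.

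The limiting equation makes sense for much rougher data. Harrop-Griffiths, Killip, and Visan \cite{HGKV} proved that \eqref{mKdV} and \eqref{NLS} are globally well-posed in $H^s(\R)$ exactly when $s>-\frac12$. Our main result establishes the continuum limit in this whole range, with no loss of regularity and for any consistent discretization of the data.

\begin{theorem}\label{T:main}
Let $s>-\frac12$ and $\phi_0\in H^s(\R)$, and let $\phi\in C(\R;H^s)$ be the corresponding solution of \eqref{mKdV}. For each $h$, choose $\alpha(0)\in\ell^2(\Z)$ in such a way that
\begin{equation}\label{hyp}
\rr\alpha(0)\to\phi_0\quad\text{in $H^s(\R)$ as $h\to0$};
\end{equation}
one such choice is \eqref{data}. Then the solution of \eqref{mAL} is global for all small $h$ and, for every $T>0$,
\[
\phi^h\to\phi\quad\text{in $C([-T,T];H^s(\R))$ as $h\to0$.}
\]
\end{theorem}

Even for $s=1$ this improves on \cite{KOVW2}, since the convergence is strong. The range of $s$ cannot be enlarged, however one might define solutions of \eqref{mKdV} beyond it.

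\begin{theorem}\label{T:sharp}
There are $\phi_0$ as in {\rm(i)} and {\rm(ii)} below for which the solution of \eqref{mAL} with data \eqref{data} is global for every $h$.
\begin{itemize}
\item[(i)] $\phi_0\in H^{-1/2}(\R)$ and $\limsup_{h\to0}\|\phi^h\|_{C([-T,T];H^{-1/2})}=\infty$ for all $T>0$.
\item[(ii)] $\phi_0\in H^s(\R)$ for all $s<-\frac12$ and, for some Schwartz function $\chi$, the functions $t\mapsto\int\phi^h(t)\chi\,dx$ do not converge uniformly on any interval $[-T,T]$.
\end{itemize}
\end{theorem}

When $s<0$, the hypothesis \eqref{hyp} allows substantial excitation of the other lattice frequencies. In particular, we may place waves at both inflection points. They do not interact in the limit, just as was found for the two critical points in \cite{KOVW1}.

\begin{corollary}\label{C:two}
Let $-\frac12<s<0$ and let $\phi,\psi$ solve \eqref{mKdV} with data $\phi_0,\psi_0\in H^s(\R)$. Let $\alpha$ solve \eqref{mAL} with
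\[
\alpha_n(0)=h\bigl[P_{\leq\frac\pi{4h}}\phi_0\bigr](hn)+(-1)^nh\bigl[P_{\leq\frac\pi{4h}}\psi_0\bigr](hn).
\]
Then $\phi^h\to\phi$ and $\rr[(-1)^n\alpha_n(3h^{-3}t)](x-6h^{-2}t)\to\psi(-t,x)$ in $C([-T,T];H^s(\R))$ for every $T>0$.
\end{corollary}

Our argument hardly depends on which flow of the hierarchy is considered. Thus we can also take the Schr\"odinger limit of \cite{KOVW1} below $L^2$.

\begin{theorem}\label{T:NLS}
Let $s>-\frac12$ and let $\psi$ solve \eqref{NLS} with data $\psi_0\in H^s(\R)$. If $\rr u(0)\to\psi_0$ in $H^s(\R)$ as $h\to0$, then the solution $u$ of \eqref{AL} is global for small $h$ and $\rr u(h^{-2}t)\to\psi(t)$ in $C([-T,T];H^s(\R))$ for every $T>0$.
\end{theorem}

There has been parallel progress on the KdV limit of anharmonic chains. Hong, Kwak, and Yang \cite{HKY} treated the Fermi--Pasta--Ulam system locally in time for $s>\frac34$. Koch and Liu then treated the Toda lattice for all times in $H^1$ \cite{KL1}, and the Fermi--Pasta--Ulam system for all times in $L^2$ and locally in time for $s>-\frac34$ \cite{KL2}. These works, like \cite{KOVW1,KOVW2}, use dispersive estimates at regularities where the limiting equation can be solved by iteration. For \eqref{mKdV}, that means $s\geq\frac14$ \cite{KPV1}; below this, the solution map is not uniformly continuous on bounded sets \cite{CCT,KPV2}.

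We get past this threshold by using complete integrability. Consequently our proof, unlike that of \cite{KOVW2}, is confined to integrable lattices, and it gives no rate of convergence. We also note that the examples in Theorem~\ref{T:sharp} are complex-valued, and that part (i) does not exclude convergence in a weaker topology.

\subsection{Outline of the proof}
We never pass to the limit in the nonlinearity. The known limit for smooth data, well-posedness, and a diagonal argument provide \emph{some} family $\wt\alpha$ of lattice solutions that converges to $\phi$. It then suffices to show that two families of lattice solutions which merge at time zero also merge at times of order $h^{-3}$.

We compare them through their matrices of Jost solutions, which are holomorphic in a half-plane of the rescaled spectral parameter $z$. These are introduced in Section~\ref{S:Jost}. Apart from an explicit exponential factor, the flow multiplies the Jost matrix by an \emph{entire} matrix function $U(z)$.

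In Section~\ref{S:bounds}, we show that orbits are bounded and equicontinuous in $H^s$, uniformly in time and $h$. As in the works of Koch and Tataru \cite{KT} and Killip, Visan, and Zhang \cite{KVZ}, the conserved quantities come from the transmission coefficient. Their lattice versions appear in \cite{HGKV2} and were used at the $L^2$ level in \cite{KOVW1}.

Section~\ref{S:stab} contains the main step. The Jost matrix is close to the identity for large positive $z$ because $s>-\frac12$. A superharmonic majorant converts this into area-integral bounds that hold up to the boundary of the half-plane. It follows that the functions $U$ and $\wt U$ belonging to our two families have subsequential limits as $h\to0$, and that the quotient of these limits is bounded. By Liouville's theorem, the two Jost matrices have the same limit. In Section~\ref{S:conv}, an exact $\ell^2$ identity upgrades this to convergence of the solutions in norm.

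Describing integrable flows by entire matrix cocycles is an established point of view; see Ong and Remling \cite{OR} and, for a related construction, Kotani \cite{Kot}. Liouville's theorem is the classical route to uniqueness in Riemann--Hilbert problems, and the use of subharmonicity to continue bounds across a line goes back to Carleman. Bessonov and Denisov \cite{BD} used related function theory to control Sobolev norms for defocusing \eqref{NLS}. Our contribution is to combine these tools into a stability theorem that is uniform in $h$. Uniqueness of rough solutions to the continuum equations is studied in the recent preprint \cite{O}, which we do not use.

Theorem~\ref{T:sharp} is proved in Appendix~\ref{S:sharp}.

\section{Preliminaries}

Implicit constants may depend on regularity exponents, but never on $h$, on the parameters $k$ and $\kappa$ below, or on time. We use
\[
\wh f(\xi)=\int_\R f(x)e^{-\ui x\xi}\,dx\qtq{and}\wh c(\theta)=\sum_{n\in\Z}c_ne^{-\ui n\theta}.
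\]
Integrals in $\theta$ are over $[-\pi,\pi]$. The symbol of $P_{\leq N}$ takes values in $[0,1]$, equals $1$ for $|\xi|\leq N$, and vanishes for $|\xi|\geq2N$. We write $(Sc)_n=c_{n+1}$, $J=\diag(1,-1)$, and $\HH=\{z:\Re z>0\}$. For matrices, $\|\cdot\|$ is the Hilbert--Schmidt norm.

Let $\Sc$ be the space of Schwartz functions with compactly supported Fourier transform. If $\varphi\in\Sc$ and $c_n=h\varphi(hn)$, then $\rr c=\varphi$ for all small $h$. We rely on the following two results.

\begin{theorem}[{\cite[Theorem 1.1]{HGKV}}]\label{T:WP}
For $s>-\frac12$, the solution maps of \eqref{mKdV} and \eqref{NLS} extend uniquely from Schwartz space to jointly continuous maps $\R\times H^s(\R)\to H^s(\R)$.
\end{theorem}

These are the solutions meant in the introduction. By joint continuity, convergence of the data in $H^s$ implies convergence of the solutions in $C([-T,T];H^s)$.

\begin{theorem}[{Special cases of \cite[Theorem 1.1]{KOVW2} and \cite[Theorem 1.1]{KOVW1}}]\label{T:smooth}
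Let $\phi$ and $\psi$ solve \eqref{mKdV} and \eqref{NLS} with data $\varphi\in\Sc$. Let $\alpha$ and $u$ solve \eqref{mAL} and \eqref{AL} with data $h\varphi(hn)$. Then $\phi^h\to\phi$ and $\rr u(h^{-2}t)\to\psi(t)$ in $C([-T,T];L^2(\R))$ for every $T>0$.
\end{theorem}

Both lattice equations are locally Lipschitz ODEs in $\ell^2$ and in $\ell^1$, and both conserve $\sum\log(1-\alpha_n\beta_n)$. As in \cite[Proposition 3.1]{KOVW2}, solutions with $\|\alpha(0)\|_{\ell^2}\leq\frac1{10}$ are therefore global and obey $\|\alpha(\tau)\|_{\ell^2}\leq\frac15$. They depend continuously on the data in $\ell^2$. By Gronwall's inequality, they remain in $\ell^1$ if they start there.

For $0<k\leq1$, let $w_k(\theta)=\langle k^{-1}\dist(\theta,2\pi\Z)\rangle$ and define
\[
\|c\|_{H^s_k}^2:=\frac1k\int w_k^{2s}|\wh c\,|^2\,\frac{d\theta}{2\pi}
\qtq{and}
\|f\|_{X^s_k}^2:=k\int w_k^{2s+2}|\wh f|^2\,\frac{d\theta}{2\pi}.
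\]
Then $\|c\|_{H^s_h}=\|\rr c\|_{H^s}$. If $-\frac12<\sigma\leq0$ and $k\leq k'\leq1$, then $w_{k'}\geq\frac k{k'}w_k$ gives
\begin{equation}\label{scale}
\|c\|_{H^\sigma_{k'}}\leq\bigl(\tfrac k{k'}\bigr)^{\frac12+\sigma}\|c\|_{H^\sigma_k}
\qtq{and}
\|c\|_{\ell^2}\ls k^{\frac12+\sigma}\|c\|_{H^\sigma_k}.
\end{equation}

\begin{lemma}[Product estimates]\label{L:prod}
For $-\frac12<\sigma\leq0$, we have $\|f\|_{\ell^\infty}\ls\|f\|_{X^\sigma_k}$ and
\[
\|fc\|_{H^\sigma_k}+\sup_n\Bigl|\sum_{m<n}f_mc_m\Bigr|\ls\|f\|_{X^\sigma_k}\|c\|_{H^\sigma_k}.
\]
\end{lemma}

\begin{proof}
Write $w=w_k$ and $\nu=-\sigma$, and normalize $\|f\|_{X^\sigma_k}=1$. As $2\sigma+2>1$, we have $\int w^{-2\sigma-2}\,d\theta\ls k$. The $\ell^\infty$ bound follows by Cauchy--Schwarz.

Since $w(\theta)\leq w(\theta-\eta)+w(\eta)$ and $0\leq\nu\leq\sigma+1$,
\[
\int\frac{w(\theta)^{2\nu}\,d\eta}{w(\theta-\eta)^{2\sigma+2}w(\eta)^{2\nu}}
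\ls\int w(\theta-\eta)^{-2\sigma-2}+w(\eta)^{-2\sigma-2}\,d\eta\ls k .
\]
Applying Cauchy--Schwarz to $\wh f*\wh c$, we see that multiplication by $f$ has norm $O(1)$ on $H^\nu_k$. By duality, the same holds on $H^\sigma_k$.

For the partial sums, let $g_m=f_m\mathbf 1_{m<n}$. It suffices to show that $k\int w^{2\nu}|\wh g|^2\,d\theta\ls1$. The region $|\theta|\leq\pi k$ is controlled by $k\|f\|_{\ell^2}^2\leq1$. For integers $j\geq1$, we have $|e^{\ui j\theta}-1|^2\leq2jk\,w^{2\sigma+2}$, and so
\[
\int_{\frac\pi{2j}\leq|\theta|\leq\frac\pi j}|\wh g|^2\,d\theta\ls\|S^jg-g\|_{\ell^2}^2\ls\|S^jf-f\|_{\ell^2}^2+j\|f\|_{\ell^\infty}^2\ls j .
\]
The remaining frequencies thus contribute $\ls\sum_j(jk)^{1-2\nu}$, summed over dyadic $1\leq j\leq k^{-1}$. This is $O(1)$ because $\nu<\frac12$.
\end{proof}

\section{Jost Solutions}\label{S:Jost}

Let $\G$ be the group of matrices $\bigl(\begin{smallmatrix}x&\pm\bar y\\y&\bar x\end{smallmatrix}\bigr)$ of determinant one, that is, $SU(1,1)$ or $SU(2)$. It preserves the form $[v]:=|v^{(1)}|^2\mp|v^{(2)}|^2$ on $\C^2$. By Schwarz reflection,
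\begin{equation}\label{reflect}
\|U(-\bar z)\|=\|U(z)\|\quad\text{whenever $U$ is entire and $U(\ui\R)\subseteq\G$.}
\end{equation}

Given $\alpha\in\ell^1$ with $\|\alpha\|_{\ell^2}\leq\frac15$ and $|\zeta|<1$, set
\[
\rho_n=\sqrt{1-\alpha_n\beta_n},\qquad
M_n=\frac1{\rho_n}\begin{pmatrix}1&\beta_n\\\alpha_n&1\end{pmatrix}\in\G,\qquad
L_n=M_n\begin{pmatrix}1&0\\0&\zeta\end{pmatrix}.
\]
Both $L_n$ and $\zeta L_n^{-1}$ are polynomials in $\zeta$ with operator norm at most $1+O(|\alpha_n|)$. They move $e_1$ and $e_2$, respectively, by $O(|\alpha_n|)$. Hence the limits
\[
p_n=\lim_{m\to-\infty}L_{n-1}\cdots L_me_1\qtq{and}q_n=\lim_{m\to\infty}(\zeta L_n^{-1})\cdots(\zeta L_m^{-1})e_2
\]
exist, are bounded in $n$, and are holomorphic in $\zeta$. They are the unique solutions of
\[
p_{n+1}=L_np_n,\quad p_{-\infty}=e_1\qtq{and}q_n=\zeta L_n^{-1}q_{n+1},\quad q_{+\infty}=e_2 .
\]
The \emph{Jost matrix} $\Psi_n(\zeta;\alpha)$ has columns $p_n$ and $q_n$. Its determinant $a(\zeta;\alpha)$ is independent of $n$. Comparing the recursions shows that
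\begin{equation}\label{pq}
q_n^{(1)}=\zeta\,\check p_{1-n}^{(2)}\qtq{and}q_n^{(2)}=\check p_{1-n}^{(1)},
\end{equation}
where $\check p$ is the first column associated with $\check\alpha_n=-\beta_{-n}$. Note that $\check\alpha$ and $\alpha$ have the same $H^s_k$ norms.

Our first lemma holds throughout the disk, including where perturbation theory fails.

\begin{lemma}\label{L:major}
We have
\begin{equation}\label{sumrule}
|a|^2=1\pm(1-|\zeta|^2)\|p^{(2)}\|_{\ell^2}^2 .
\end{equation}
Let $V_n=\log|p_n^{(1)}q_n^{(2)}|$ in the defocusing case and $V_n=-\log|a|$ in the focusing case. Then $V_n$ is non-negative and superharmonic for $|\zeta|<1$. Away from the zeros of $a$,
\begin{equation}\label{major}
\max\bigl\{\|\Psi_n\|,\|\Psi_n^{-1}\|\bigr\}\leq2e^{V_n}.
\end{equation}
\end{lemma}

\begin{proof}
Since $M_n\in\G$, we have $[p_{n+1}]=[p_n]\pm(1-|\zeta|^2)|p_n^{(2)}|^2$. Summing gives the Christoffel--Darboux identity
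\[
[p_n]=1\pm(1-|\zeta|^2)\sum_{m<n}|p_m^{(2)}|^2 .
\]
As $p$ is bounded, $p^{(2)}\in\ell^2$. As $q_n\to e_2$, we have $p_n^{(1)}\to a$ when $n\to+\infty$. This proves \eqref{sumrule}.

In the defocusing case, $[p_n]\geq1$, so $|p_n^{(1)}|\geq\max\{1,|p_n^{(2)}|\}$. By \eqref{pq}, also $|q_n^{(2)}|\geq\max\{1,|q_n^{(1)}|\}$. Thus $V_n$ is harmonic and non-negative, and $|a|\geq1$ by \eqref{sumrule}. In the focusing case, $|p_n|$, $|q_n|$, and $|a|$ are at most $1$, while $a(0)=\prod\rho_n^{-1}\neq0$. In both cases, \eqref{major} follows from these bounds and $\|\Psi_n^{-1}\|=\|\Psi_n\|/|a|$.
\end{proof}

\begin{lemma}[Time evolution]\label{L:evol}
Let $\alpha$ solve \eqref{mAL} with $\alpha(0)\in\ell^1$ and $\|\alpha(0)\|_{\ell^2}\leq\frac1{10}$. Given $h>0$, $\tau\in\R$, and $n,m\in\Z$, there is an entire function $U:\C\to SL(2,\C)$ with $U(\ui\R)\subseteq\G$ such that
\begin{equation}\label{evol}
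\Psi_n\bigl(e^{-hz};\alpha(\tau)\bigr)e^{\Omega(z)J}=U(z)\Psi_{n-m}\bigl(e^{-hz};\alpha(0)\bigr)\quad\text{for $z\in\HH$,}
\end{equation}
where $\Omega(z)=\frac12mhz-\tau\sinh(hz)$. In particular, $a(\zeta;\alpha(\tau))$ is conserved.
\end{lemma}

\begin{proof}
We use the zero-curvature representation of Ablowitz and Ladik. In our normalization it reads $\partial_\tau L_n=B_{n+1}L_n-L_nB_n$, with
\begin{gather*}
B_n=\begin{pmatrix}\omega+\gamma_n&-\beta_n-\zeta\beta_{n-1}\\-\alpha_n-\zeta^{-1}\alpha_{n-1}&-\omega-\gamma_n\end{pmatrix},\\
\omega=\tfrac12(\zeta-\zeta^{-1}),\qquad\gamma_n=\tfrac12(\alpha_{n-1}\beta_n-\alpha_n\beta_{n-1}).
\end{gather*}
This can be checked entry by entry, using $\partial_\tau\log\rho_n=\Re(\alpha_{n+1}\beta_n-\alpha_n\beta_{n-1})$. It follows that
\[
\partial_\tau(L_{n-1}\cdots L_m)=B_nL_{n-1}\cdots L_m-L_{n-1}\cdots L_mB_m .
\]
As $|m|\to\infty$, $B_m\to\omega J$ locally uniformly in $\tau$. Hence $\partial_\tau p_n=(B_n-\omega)p_n$ and, in the same way, $\partial_\tau q_n=(B_n+\omega)q_n$.

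Now put $\zeta=e^{-hz}$, so that $\omega=-\sinh(hz)$. We have shown that
\[
\Psi_n(\tau)e^{\tau\omega J}=Y(\tau)\Psi_n(0),\qtq{where}\partial_\tau Y=B_nY,\quad Y(0)=I .
\]
The matrix $B_n$ is entire in $z$ and traceless, and it lies in the Lie algebra of $\G$ for $z\in\ui\R$. So $Y(\tau)$ has the properties required of $U$. The same is true of the matrices $M_ne^{hzJ/2}$ in the spatial recursion
\[
\Psi_{n+1}e^{hzJ/2}=M_ne^{hzJ/2}\Psi_n .
\]
Composing $Y(\tau)$ with $|m|$ of these matrices (or their inverses) at time zero gives \eqref{evol}. Taking determinants shows that $a$ is conserved.
\end{proof}

We turn to the perturbative regime. From now on, $k$ and $\zeta$ are related by
\[
\zeta=\tfrac{1-k}{1+k}.
\]
The quotient $f=p^{(2)}/p^{(1)}$ should satisfy $f_{n+1}=(\alpha_n+\zeta f_n)/(1+\zeta\beta_nf_n)$, that is,
\begin{equation}\label{ric}
(S-\zeta)f=\alpha-\zeta\beta f\,Sf .
\end{equation}
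Replace $(\alpha,\beta)$ by $(\eps\alpha,\eps\beta)$, solve \eqref{ric} as a formal power series in $\eps$ with coefficients in $\ell^2$, and substitute into
\begin{equation}\label{Adef}
\sum_n\Bigl\{\log(1+\zeta\beta_nf_n)-\tfrac12\log(1-\alpha_n\beta_n)\Bigr\}.
\end{equation}
Only even powers of $\eps$ occur. We denote the coefficient of $\eps^{2\ell}$ by $A_\ell(k;\alpha)$.

\begin{lemma}\label{L:ric}
Let $-\frac12<\sigma\leq0$. There is $\delta>0$ so that for all $0<k\leq\frac12$ and $\alpha\in\ell^2$,
\begin{equation}\label{Al}
|A_\ell(k;\alpha)|\leq\bigl(\tfrac1{2\delta}\|\alpha\|_{H^\sigma_k}\bigr)^{2\ell}.
\end{equation}
If $\alpha,\wt\alpha\in\ell^1$ have $H^\sigma_k$ norm at most $\delta$, then $|p_n^{(1)}-1|\leq\frac12$, the quotient $f=p^{(2)}/p^{(1)}$ solves \eqref{ric}, and
\begin{gather}
\|f-\wt f\|_{X^\sigma_k}\simeq\|\alpha-\wt\alpha\|_{H^\sigma_k},\label{bilip}\\
\sup_n\|\Psi_n(\zeta;\alpha)-\Psi_n(\zeta;\wt\alpha)\|\ls\|\alpha-\wt\alpha\|_{H^\sigma_k},\label{lip}\\
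\log|a(\zeta;\alpha)|=\sum_{\ell\geq1}\Re A_\ell(k;\alpha).\label{series}
\end{gather}
\end{lemma}

The choice $\wt\alpha=0$ gives $\wt f=0$ and $\Psi_n(\zeta;\wt\alpha)=I$.

\begin{proof}
For $|\theta|\leq\pi$, we have
\begin{equation}\label{symbol}
|e^{\ui\theta}-\zeta|^2=\tfrac4{(1+k)^2}\bigl[k^2\cos^2\tfrac\theta2+\sin^2\tfrac\theta2\bigr]\simeq k^2+\theta^2,
\end{equation}
and so $\|(S-\zeta)f\|_{H^\sigma_k}\simeq\|f\|_{X^\sigma_k}$. Two applications of Lemma~\ref{L:prod} give
\[
\|\beta f\,Sg\|_{H^\sigma_k}\ls\|\beta\|_{H^\sigma_k}\|f\|_{X^\sigma_k}\|g\|_{X^\sigma_k}.
\]
For small $\delta$, we may therefore solve \eqref{ric} by contraction mapping in a ball of radius $O(\delta)$ in $X^\sigma_k$. Subtracting the equations for $f$ and $\wt f$ gives both inequalities in \eqref{bilip}.

Let $\Sigma_n$ be the sum of the terms in \eqref{Adef} with index less than $n$. We estimate the contribution of $\zeta\beta f$ by the partial sum bound in Lemma~\ref{L:prod}. What remains of the summand is $O(|\beta f|^2+|\alpha\beta|)$, with the corresponding bound for differences. This is controlled by $\|\alpha\|_{\ell^2}\ls\|\alpha\|_{H^\sigma_k}$ and $\|f\|_{\ell^\infty}\ls\|f\|_{X^\sigma_k}$. Thus
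\[
\sup_n|\Sigma_n-\wt\Sigma_n|\ls\delta\|\alpha-\wt\alpha\|_{H^\sigma_k}.
\]
The vector $e^{\Sigma_n}(1,f_n)^{\mathsf T}$ solves the recursion for $p_n$ and tends to $e_1$ as $n\to-\infty$, so it equals $p_n$. This proves the claims about $p$ and, with \eqref{pq}, the bound \eqref{lip}. It also shows that $a$ is the exponential of \eqref{Adef}.

These estimates for $f$ and $\Sigma_n$ did not use the relation between $\alpha$ and $\beta$. Hence, after reducing $\delta$, the value of \eqref{Adef} at $(\eps\alpha,\eps\beta)$ is holomorphic in $\eps$ and bounded by $1$ for $|\eps|\,\|\alpha\|_{H^\sigma_k}\leq2\delta$. Its Taylor expansion gives \eqref{series}, and Cauchy's estimates give \eqref{Al}.
\end{proof}

\section{Uniform Boundedness and Equicontinuity in \texorpdfstring{$H^s$}{Hs}}\label{S:bounds}

The goal of this section is the following.

\begin{proposition}\label{P:bounds}
Given $s>-\frac12$ and $K>0$, there are $h_0,N_0,C,\eta>0$ with the following property. If $h\leq h_0$ and $\|\alpha(0)\|_{H^s_h}\leq K$, then the solution of \eqref{mAL} is global and $\|\alpha(\tau)\|_{H^s_h}\leq C$ for all $\tau\in\R$. Moreover, for $N_0\leq N\leq\frac1{2h}$,
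\begin{equation}\label{equi}
\int_{|\xi|\geq N}\langle\xi\rangle^{2s}|\wh{\rr\alpha}(\tau,\xi)|^2\,d\xi
\leq C\int\frac{\xi^2\langle\xi\rangle^{2s}}{N^2+\xi^2}|\wh{\rr\alpha}(0,\xi)|^2\,d\xi+CN^{-\eta}.
\end{equation}
\end{proposition}

The proof uses the conserved quantities $\mathcal Q(k;\alpha):=\pm2\log|a(\zeta;\alpha)|$. We have
\[
A_1=\sum_n\Bigl\{\zeta\beta_n[(S-\zeta)^{-1}\alpha]_n+\tfrac12\alpha_n\beta_n\Bigr\}
=\pm\frac12\int\frac{e^{\ui\theta}+\zeta}{e^{\ui\theta}-\zeta}|\wh\alpha|^2\,\frac{d\theta}{2\pi}.
\]
By \eqref{symbol}, the quadratic part of $\mathcal Q$ is therefore
\[
Q(k;\alpha):=\int\frac{k\,|\wh\alpha(\theta)|^2}{k^2\cos^2\frac\theta2+\sin^2\frac\theta2}\,\frac{d\theta}{2\pi}.
\]
Under the hypotheses of Lemma~\ref{L:ric},
\begin{equation}\label{quartic}
|\mathcal Q(k;\alpha)-Q(k;\alpha)|\ls\|\alpha\|_{H^\sigma_k}^4 .
\end{equation}

To reach large $s$, we take linear combinations that suppress low frequencies. Given an integer $m\geq1$, define $b_0,\dots,b_m$ by
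\[
\frac{x^m}{\prod_{j=0}^m(1+4^jx)}=\sum_{j=0}^m\frac{b_j}{1+4^jx}.
\]
Expanding at $x=0$ shows that
\begin{equation}\label{moments}
\sum_jb_j4^{j\nu}=0\qtq{for}\nu=0,\dots,m-1 .
\end{equation}
For $\kappa\leq\frac1{2h}$, put $\kappa_j=2^{-j}\kappa$ and
\[
\mathcal E_\kappa(\alpha):=\sum_jb_j\kappa_j\mathcal Q(h\kappa_j;\alpha),\qquad
E_\kappa(\alpha):=\sum_jb_j\kappa_jQ(h\kappa_j;\alpha).
\]
With $x=(h\kappa)^{-2}\tan^2\frac\theta2$, the symbol of $h\kappa_jQ(h\kappa_j)$ is $\sec^2\frac\theta2\,(1+4^jx)^{-1}$. So the symbol of $hE_\kappa$ is comparable to $\sec^2\frac\theta2\,x^m(1+x)^{-m-1}$, and \eqref{symbol} gives
\begin{equation}\label{Ek}
E_\kappa(\alpha)\simeq_m\int\frac{\kappa^2\xi^{2m}}{(\kappa^2+\xi^2)^{m+1}}|\wh{\rr\alpha}(\xi)|^2\,d\xi .
\end{equation}

We need the same cancellation in the terms of higher order. Let $\Gamma=\zeta(S-\zeta)^{-1}$, which has symbol
\[
\Gamma_k(\theta)=\frac{1-k}{k(e^{\ui\theta}+1)+e^{\ui\theta}-1}.
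\]
In terms of $g=(S-\zeta)f$, equation \eqref{ric} reads $g=\alpha-\beta\,(\Gamma g)(g+\Gamma g)$, and $\zeta\beta f=\beta\,\Gamma g$. By induction, each term of degree $2j+1$ in $g$ contains at most $2j$ copies of $\Gamma$. Consequently, $A_\ell(k;\alpha)$ is a finite linear combination, with coefficients independent of $k$, of integrals
\begin{equation}\label{trees}
\int_{\theta_1+\dots+\theta_{2\ell}\in2\pi\Z}\ \prod_\nu\Gamma_k(\eta_\nu)\prod_{j=1}^\ell\wh\alpha(\theta_{2j-1})\wh\beta(\theta_{2j}).
\end{equation}
Here there are at most $2\ell-1$ factors $\Gamma_k$, and each $\eta_\nu$ is a sum of distinct $\theta_j$.

\begin{lemma}\label{L:band}
Suppose that $\alpha\in\ell^2$ has Fourier support in $|\theta|\leq\vartheta$, where $2\ell\vartheta\leq1$. Then \eqref{trees} defines $A_\ell(k;\alpha)$ as a holomorphic function on $|k|\geq4\ell\vartheta$. In this region,
\[
|A_\ell(k;\alpha)|\ls_\ell\vartheta^{-\ell}\|\alpha\|_{\ell^2}^{2\ell},\qtq{and}\Re A_\ell(k;\alpha)=0\quad\text{if $k\in\ui\R$.}
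\]
\end{lemma}

\begin{proof}
For $|\eta|\leq2\ell\vartheta$, we have $|e^{\ui\eta}+1|\geq1$ and $|e^{\ui\eta}-1|\leq|k|/2$. So $\Gamma_k(\eta)$ is holomorphic in $k$ and $O(\vartheta^{-1})$. The bound follows from Young's inequality, using $\|\wh\alpha\|_{L^1}\ls\vartheta^{1/2}\|\alpha\|_{\ell^2}$ for all but two factors.

Let $k$ be imaginary, so that $|\zeta|=1$, and replace $\alpha$ by $\eps\alpha$ with $\eps$ real. By the support condition, the terms of degree less than $2\ell$ in the formal solution of \eqref{ric} are well defined in $\ell^2$. Their sum $f$ solves \eqref{ric} up to $O(\eps^{2\ell+1})$. From the identity
\[
|1+\zeta\beta_nf_n|^2\mp|\alpha_n+\zeta f_n|^2=(1-\alpha_n\beta_n)(1\mp|f_n|^2),
\]
we see that twice the real part of the $n$th term in \eqref{Adef} equals
\[
\log(1\mp|f_n|^2)-\log(1\mp|f_{n+1}|^2)+O(\eps^{2\ell+1}).
\]
The coefficients of $\eps^{2\ell}$ telescope to zero when summed over $n$.
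\end{proof}

\begin{lemma}\label{L:energy}
Fix $r>-\frac12$, $K>0$, and $m>r+1$, and let $\mu(r)=\min\{1,1+2r\}$. There is $\kappa_*$ so that
\[
|\mathcal E_\kappa(\alpha)-E_\kappa(\alpha)|\ls_{K,m}\kappa^{-2r-\mu(r)}
\]
whenever $\alpha\in\ell^1$, $\|\alpha\|_{H^r_h}\leq K$, and $\kappa_*\leq\kappa\leq\frac1{2h}$.
\end{lemma}

\begin{proof}
If $r\leq0$, then \eqref{scale} and \eqref{quartic} give the bound $\kappa\cdot\kappa^{-2-4r}$, as required.

Let $r>0$. We apply Lemma~\ref{L:ric} with $\sigma=0$, noting that $\|\alpha\|_{H^0_k}^2=k^{-1}\|\alpha\|_{\ell^2}^2\leq K^2h/k$. By \eqref{Al}, the terms with $\ell\geq2r+2$ contribute $O(\kappa^{-2r-1})$ in total. It remains to prove
\begin{equation}\label{goal}
\Bigl|\sum_jb_j\kappa_j\Re A_\ell(h\kappa_j;\alpha)\Bigr|\ls\kappa^{-2r-1}
\end{equation}
for each fixed $\ell\geq2$.

For $N=1,2,4,\dots$, let $\alpha^N$ be the sharp restriction of $\alpha$ to frequencies $|\theta|\leq Nh$, and let $\alpha^{1/2}=0$. Then $A_\ell(k;\alpha)$ is the finite sum over $N$ of
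\[
D_N(k):=A_\ell(k;\alpha^N)-A_\ell(k;\alpha^{N/2}).
\]
Expand $D_N$ using the symmetric real-multilinear form associated with $A_\ell$. By polarization, this form obeys the multilinear versions of \eqref{Al} and of the bound in Lemma~\ref{L:band}. For $N\geq2$, each term has an entry with frequencies $|\theta|>Nh/2$. By the constraint in \eqref{trees}, a second entry must then have frequency $|\theta|>Nh/(4\ell)$. These two entries have $\ell^2$ norm $O(h^{1/2}N^{-r})$, and the others have norm $O(h^{1/2})$. The latter bound suffices when $N=1$. Therefore
\begin{align}
|D_N(h\kappa_j)|&\ls\kappa^{-\ell}N^{-2r}&&\text{for all $N$,}\label{D1}\\
|D_N(k)|&\ls N^{-\ell-2r}&&\text{for complex $|k|\geq4\ell Nh$, if $2\ell Nh\leq1$.}\label{D2}
\end{align}

By \eqref{D1}, the terms with $8\ell N\geq2^{-m}\kappa$ contribute $O(\kappa^{1-\ell-2r})$ to \eqref{goal}, which is acceptable. For the other $N$, \eqref{D2} applies and yields a Laurent expansion
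\[
D_N(k)=\sum_{\nu\geq0}d_\nu\bigl(\tfrac{Nh}k\bigr)^\nu\qtq{with}|d_\nu|\ls(4\ell)^\nu N^{-\ell-2r}.
\]
Since $\Re D_N$ vanishes for imaginary $k$, we have $\Re d_\nu=0$ for even $\nu$. By \eqref{moments},
\[
\Bigl|\sum_jb_j\kappa_j\Re D_N(h\kappa_j)\Bigr|
=N\Bigl|\sum_{\nu\geq m}\Re d_{2\nu+1}\bigl(\tfrac N\kappa\bigr)^{2\nu}\sum_jb_j4^{j\nu}\Bigr|
\ls N^{-1-2r}\bigl(\tfrac N\kappa\bigr)^{2m}.
\]
As $2m>1+2r$, summing over $N\ls\kappa$ completes the proof of \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:bounds}]
Fix $\sigma\in(-\frac12,0)$ with $\sigma\leq s$. By \eqref{scale}, $\|\alpha(0)\|_{\ell^2}\ls Kh^{1/2+\sigma}$, so the solution is global for small $h$. By continuity of the flow in $\ell^2$, we may assume that $\alpha(0)\in\ell^1$.

We first bound the $H^\sigma_h$ norm. Let $k_0=\lambda h\leq\frac12$, with $\lambda\geq1$ to be chosen. Summing over $k\in\{k_0,2k_0,4k_0,\dots\}\cap(0,\frac12]$ and using \eqref{symbol}, we find
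\[
\sum_k\bigl(\tfrac k{k_0}\bigr)^{1+2\sigma}Q(k;\alpha(\tau))\simeq\|\alpha(\tau)\|_{H^\sigma_{k_0}}^2=:Z(\tau).
\]
While $Z\leq\delta^2$, \eqref{scale} and \eqref{quartic} give $|\mathcal Q-Q|\ls(k/k_0)^{-2-4\sigma}Z^2$. Conservation of $\mathcal Q$ then yields $Z(\tau)\ls Z(0)+Z(\tau)^2$. Now $Z(0)\leq\lambda^{-1-2\sigma}K^2$. For $\lambda=\lambda(K)$ large, a continuity argument gives $Z(\tau)\ls Z(0)$ for all $\tau$. Thus $\|\alpha(\tau)\|_{H^\sigma_h}^2\leq\lambda Z(\tau)\ls_K1$.

Next, fix $m>s+1$ and suppose that the orbit is known to be bounded in $H^r_h$ for some $r\in[\sigma,s]$. Let $r'=\min\{s,r+\frac14\mu(r)\}$ and $\kappa_*\leq N\leq\frac1{2h}$. Recall that $\wh{\rr\alpha}$ is supported in $|\xi|\leq\pi/h$. Summing \eqref{Ek} over $\kappa\in\{N,2N,4N,\dots\}\cap(0,\frac1{2h}]$ and using $-1<r'<m$, we obtain
\[
\sum_\kappa\kappa^{2r'}E_\kappa(\alpha(\tau))\simeq\int\frac{\xi^{2m}}{(N^2+\xi^2)^{m-r'}}|\wh{\rr\alpha}(\tau,\xi)|^2\,d\xi=:I_N(\tau).
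\]
By Lemma~\ref{L:energy} and conservation of $\mathcal E_\kappa$,
\begin{equation}\label{IN}
I_N(\tau)\ls_KI_N(0)+N^{-\mu(r)/2}.
\end{equation}
The weight in $I_N$ is at most $\xi^2\langle\xi\rangle^{2r'}/(N^2+\xi^2)$, and it is comparable to $\langle\xi\rangle^{2r'}$ for $|\xi|\geq N$. Taking $N=\kappa_*$ and using the $H^\sigma_h$ bound at lower frequencies, we see that the orbit is bounded in $H^{r'}_h$. As $\mu(r)\geq\mu(\sigma)>0$, we reach $r'=s$ in finitely many steps. At that point \eqref{IN} gives \eqref{equi}.
\end{proof}

\section{Stability of the Jost Solutions}\label{S:stab}

We now come to the central step of the argument.

\begin{proposition}\label{P:stab}
Fix $-\frac12<\sigma<0$. Let $h_j\to0$, let $t_j\to t\in\R$, and put $\tau_j=3h_j^{-3}t_j$. Suppose that $\alpha^j,\wt\alpha^j$ solve \eqref{mAL} with data in $\ell^1$, and that
\[
\sup_j\|\alpha^j(0)\|_{H^\sigma_{h_j}}<\infty\qtq{and}\|\alpha^j(0)-\wt\alpha^j(0)\|_{H^\sigma_{h_j}}\to0 .
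\]
Then for every $z\in\HH$,
\[
\lim_{j\to\infty}\ \sup_{n\in\Z}\bigl\|\Psi_n\bigl(e^{-h_jz};\alpha^j(\tau_j)\bigr)-\Psi_n\bigl(e^{-h_jz};\wt\alpha^j(\tau_j)\bigr)\bigr\|=0 .
\]
\end{proposition}

We have no uniform pointwise control on the Jost matrix and its inverse near the imaginary axis, nor near the zeros of $a$ that represent solitons. The next lemma provides an averaged substitute. We write
\[
\Lambda(\Phi):=\log^+\|\Phi\|+\log^+\|\Phi^{-1}\|\qtq{and}D_R^+:=\{z\in\HH:|z|<R\}.
\]

\begin{lemma}\label{L:area}
Given $-\frac12<\sigma<0$ and $K>0$, there is $\kappa_0$ with the following property. Let $\alpha\in\ell^1$ satisfy $\|\alpha\|_{H^\sigma_h}\leq K$, let $n\in\Z$, and put $\Phi(z)=\Psi_n(e^{-hz};\alpha)$. Then for $\kappa_0\leq\kappa\leq h^{-1}$,
\begin{equation}\label{area}
\|\Phi(\kappa)-I\|\ls K\kappa^{-\frac12-\sigma}\qtq{and}\iint_{D^+_{\kappa/2}}\Lambda(\Phi)\,dx\,dy\ls\kappa^2 .
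\end{equation}
\end{lemma}

\begin{proof}
The point $\zeta=e^{-h\kappa}$ corresponds to
\begin{equation}\label{kkappa}
k=\tanh\bigl(\tfrac{h\kappa}2\bigr)\in\bigl[\tfrac{h\kappa}3,\tfrac{h\kappa}2\bigr].
\end{equation}
By \eqref{scale}, $\|\alpha\|_{H^\sigma_k}\ls K\kappa^{-1/2-\sigma}$. For $\kappa_0$ large, Lemma~\ref{L:ric} applies and \eqref{lip} gives the first claim.

Let $V(z)=V_n(e^{-hz})$, with $V_n$ as in Lemma~\ref{L:major}. By the first claim, $V(\kappa)\leq1$ if $\kappa_0$ is large. A non-negative superharmonic function on $\HH$ dominates the Poisson integral of its values on any vertical line in $\HH$. Hence for $0<x<\kappa/2$,
\[
1\geq V(\kappa)\geq\frac1\pi\int_\R\frac{(\kappa-x)V(x+\ui y)}{(\kappa-x)^2+y^2}\,dy\gtrsim\frac1\kappa\int_{|y|\leq\kappa/2}V(x+\ui y)\,dy .
\]
Integrating in $x$ and using \eqref{major} gives the second claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:stab}]
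Let $n_j\in\Z$ be arbitrary and let $m_j=\lfloor2\tau_j\rfloor$. Define
\[
\Phi_j(z)=\Psi_{n_j}\bigl(e^{-h_jz};\alpha^j(\tau_j)\bigr)\qtq{and}\Phi_j^0(z)=\Psi_{n_j-m_j}\bigl(e^{-h_jz};\alpha^j(0)\bigr),
\]
and define $\wt\Phi_j,\wt\Phi_j^0$ in the same way from $\wt\alpha^j$. It suffices to show that every subsequence has a further subsequence along which $\Phi_j-\wt\Phi_j\to0$ on $\HH$.

By Proposition~\ref{P:bounds}, Lemma~\ref{L:area} applies to all four functions, with the same $K$ for all large $j$. By Lemma~\ref{L:evol},
\begin{equation}\label{evolj}
\Phi_je^{\Omega_jJ}=U_j\Phi_j^0\qtq{and}\wt\Phi_je^{\Omega_jJ}=\wt U_j\wt\Phi_j^0 .
\end{equation}
Our choice of $m_j$ ensures that, locally uniformly on $\C$,
\[
\Omega_j(z)=-\tau_j\bigl[\sinh(h_jz)-h_jz\bigr]+O(h_j|z|)\longrightarrow\Omega(z):=-\tfrac12tz^3 .
\]

\smallskip\noindent\emph{Step 1: Compactness.}
If $F$ is a holomorphic matrix function, then $\log^+\|F\|$ is subharmonic. So an $L^1$ bound for $\log^+\|F\|$ on an open set bounds $F$ on compact subsets. By \eqref{area}, the four sequences of Jost matrices are therefore locally bounded on $\HH$. From \eqref{evolj},
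\[
\log^+\|U_j\|\leq\Lambda(\Phi_j)+\Lambda(\Phi_j^0)+|\Omega_j|\quad\text{almost everywhere on $\HH$.}
\]
By \eqref{area} and \eqref{reflect}, $\log^+\|U_j\|$ is bounded in $L^1$ on every disk in $\C$. So $U_j$ is locally bounded on the whole plane, and the same holds for $\wt U_j$.

By Montel's theorem, we may pass to a subsequence along which all six functions converge locally uniformly. We denote the limits by dropping $j$. Then $U,\wt U$ are entire, have determinant one, and map $\ui\R$ into $\G$. The four limits on $\HH$ obey the first bound in \eqref{area} for \emph{all} $\kappa\geq\kappa_0$. In particular, they are invertible outside a discrete set. By Fatou's lemma, they also obey the second bound for all $\kappa\geq\kappa_0$.

\smallskip\noindent\emph{Step 2: Rigidity.}
By \eqref{lip}, \eqref{scale}, and the hypothesis on the data, $\Phi^0=\wt\Phi^0$ on $[\kappa_0,\infty)$, and hence on $\HH$. Passing to the limit in \eqref{evolj}, we find that the entire function $W:=\wt UU^{-1}$ satisfies
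\[
\wt\Phi e^{\Omega J}=WU\Phi^0=W\Phi e^{\Omega J},\qtq{that is,}\wt\Phi=W\Phi\quad\text{on $\HH$.}
\]
The growing factor $e^{\Omega J}$ has cancelled, and so $\log^+\|W\|\leq\Lambda(\wt\Phi)+\Lambda(\Phi)$ almost everywhere on $\HH$. As $W(\ui\R)\subseteq\G$, we may use \eqref{reflect}, \eqref{area}, and subharmonicity once more:
\[
\sup_{|z|\leq\kappa/4}\log^+\|W(z)\|\ls\kappa^{-2}\iint_{D^+_{\kappa/2}}\Lambda(\wt\Phi)+\Lambda(\Phi)\,dx\,dy\ls1\quad\text{for all $\kappa\geq\kappa_0$.}
\]
By Liouville's theorem, $W$ is constant. Both $\Phi(\kappa)$ and $\wt\Phi(\kappa)$ tend to $I$ as $\kappa\to\infty$, so $W=I$ and $\wt\Phi=\Phi$.
\end{proof}

\section{Convergence of the Flows}\label{S:conv}

Proposition~\ref{P:stab} compares the Jost solutions in $\ell^\infty$. We use \eqref{sumrule} to turn this into a comparison in $\ell^2$, and then \eqref{bilip} to return to the solutions themselves.

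\begin{proof}[Proof of Theorem~\ref{T:main}]
Global existence is part of Proposition~\ref{P:bounds}. As $\phi\in C(\R;H^s)$, it suffices to prove that
\begin{equation}\label{seq}
\phi^{h_j}(t_j)\to\phi(t)\quad\text{in $H^s$ whenever $h_j\to0$ and $t_j\to t$.}
\end{equation}
Let $\alpha^j$ be the lattice solution with $h=h_j$, and let $\tau_j=3h_j^{-3}t_j$. By continuity of the lattice flow, we may truncate $\alpha^j(0)$ so that $\alpha^j(0)$ and $\alpha^j(\tau_j)$ change by at most $1/j$ in $H^s_{h_j}$. Thus we may assume that $\alpha^j(0)\in\ell^1$. Fix $-\frac12<\sigma'<\sigma<0$ with $\sigma\leq s$.

\smallskip\noindent\emph{Step 1: A comparison family.}
Choose $\varphi_\nu\in\Sc$ converging to $\phi_0$ in $H^\sigma$. By Theorem~\ref{T:WP}, the corresponding solutions of \eqref{mKdV} converge to $\phi$ in $H^\sigma$, uniformly on bounded time intervals. Theorem~\ref{T:smooth} applies to each of them. Let $\wt\alpha^j$ solve \eqref{mAL} with data $h_j\varphi_{\nu(j)}(h_jn)\in\ell^1$, and let $\wt\phi^j$ be its representative \eqref{phih}. If $\nu(j)\to\infty$ slowly enough, then
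\begin{equation}\label{comp}
\wt\phi^j(0)\to\phi_0\qtq{and}\wt\phi^j(t_j)\to\phi(t)\quad\text{in $H^\sigma$.}
\end{equation}
In particular, Proposition~\ref{P:stab} applies to $\alpha^j$ and $\wt\alpha^j$.

From now on we suppress $j$, writing $h=h_j$, $\alpha=\alpha^j(\tau_j)$, and $\wt\alpha=\wt\alpha^j(\tau_j)$. By Proposition~\ref{P:bounds}, both sequences have $H^\sigma_h$ norm at most some $K$. Fix a large $\kappa$ and put $\zeta=e^{-h\kappa}$, with $k$ as in \eqref{kkappa}. By \eqref{scale}, we may choose $\kappa$ so that Lemma~\ref{L:ric} applies, with both exponents $\sigma$ and $\sigma'$, to all summable sequences of $H^\sigma_h$ norm at most $K+2$.

Let $p,f$ and $\wt p,\wt f$ be associated with $\alpha$ and $\wt\alpha$, and write $y=p^{(2)}$ and $\wt y=\wt p^{(2)}$. By Lemma~\ref{L:ric}, $f$ and $\wt f$ are bounded in $X^\sigma_k$. Hence $k^{1/2}y$ and $k^{1/2}\wt y$ are bounded in $\ell^2$.

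\smallskip\noindent\emph{Step 2: Convergence of the Jost solutions in $\ell^2$.}
By Proposition~\ref{P:stab}, $\|p-\wt p\|_{\ell^\infty}\to0$ and $a(\zeta;\alpha)-a(\zeta;\wt\alpha)\to0$. As $1-\zeta^2\simeq k$, the identity \eqref{sumrule} gives
\begin{equation}\label{norms}
k\|y\|_{\ell^2}^2-k\|\wt y\|_{\ell^2}^2\to0 .
\end{equation}
We claim that also
\begin{equation}\label{cross}
k\sum_n|y_n-\wt y_n|\,|\wt y_n|\to0 .
\end{equation}

Given $0<\eps<1$, choose $\varphi\in\Sc$ with $\|\varphi-\phi(t)\|_{H^\sigma}<\eps$, and set $c_n=h\varphi(hn-6h^{-2}t_j)$. Then $\|c\|_{\ell^1}\ls_\varphi1$. For large $j$, \eqref{comp} gives
\[
\|\wt\alpha-c\|_{H^\sigma_h}=\|\wt\phi^j(t_j)-\varphi\|_{H^\sigma}\leq2\eps .
\]
Let $g$ be the solution of \eqref{ric} associated with $c$. By \eqref{bilip} and \eqref{scale},
\[
k^{\frac12}\|\wt f-g\|_{\ell^2}\leq\|\wt f-g\|_{X^\sigma_k}\ls\eps .
\]
On the other hand, $(S-\zeta)^{-1}$ has norm $(1-\zeta)^{-1}\ls k^{-1}$ on $\ell^1$. So \eqref{ric} gives
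\[
k\|g\|_{\ell^1}\ls\bigl(1+\|g\|_{\ell^\infty}^2\bigr)\|c\|_{\ell^1}\ls_\varphi1 .
\]
Since $|\wt y|\leq2|\wt f|\leq2|\wt f-g|+2|g|$, the left side of \eqref{cross} is at most $C\eps+C_\varphi\|y-\wt y\|_{\ell^\infty}$. Sending $j\to\infty$ and then $\eps\to0$ proves \eqref{cross}.

Combining \eqref{norms} and \eqref{cross}, we obtain
\[
k\|y-\wt y\|_{\ell^2}^2=k\|y\|_{\ell^2}^2-k\|\wt y\|_{\ell^2}^2-2k\Re\langle y-\wt y,\wt y\rangle\to0 .
\]

\smallskip\noindent\emph{Step 3: Convergence of the solutions.}
We have
\[
p^{(1)}(f-\wt f)=(y-\wt y)+(\wt p^{(1)}-p^{(1)})\wt f\qtq{and}|p^{(1)}|\geq\tfrac12,
\]
so $k^{1/2}\|f-\wt f\|_{\ell^2}\to0$. Interpolating with the bound in $X^\sigma_k$ gives $\|f-\wt f\|_{X^{\sigma'}_k}\to0$. By \eqref{bilip}, $\|\alpha-\wt\alpha\|_{H^{\sigma'}_k}\to0$. As $\kappa$ is fixed, this norm is comparable to that of $H^{\sigma'}_h$. In view of \eqref{comp}, we conclude that $\phi^{h_j}(t_j)\to\phi(t)$ in $H^{\sigma'}$.

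This gives convergence in $H^s$ on each bounded set of frequencies. For the remaining frequencies, \eqref{equi} and \eqref{hyp} yield
\[
\limsup_{j\to\infty}\int_{|\xi|\geq N}\langle\xi\rangle^{2s}|\wh{\phi^{h_j}}(t_j,\xi)|^2\,d\xi
\leq C\int\frac{\xi^2\langle\xi\rangle^{2s}}{N^2+\xi^2}|\wh{\phi_0}(\xi)|^2\,d\xi+CN^{-\eta}.
\]
The right side tends to zero as $N\to\infty$, which proves \eqref{seq}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:two}]
The second summand in the data has Fourier support in $\frac\pi2\leq|\theta|\leq\pi$. The square of its $H^s_h$ norm is therefore
\[
\ls\int_{|\xi|\leq\pi/h}\bigl(h\langle\xi\rangle\bigr)^{-2s}\langle\xi\rangle^{2s}|\wh{\psi_0}(\xi)|^2\,d\xi .
\]
As $s<0$, this tends to zero by dominated convergence. Thus \eqref{hyp} holds and $\phi^h\to\phi$. The second claim follows by applying the first to $(-1)^n\alpha_n(-\tau)$, which also solves \eqref{mAL}.
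\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:NLS}]
Beyond the facts recalled in Section~2, which hold for both models, the equation entered only through Lemma~\ref{L:evol} and the convergence of $\Omega_j$. Define $L_n$ with $(u,v)$ in place of $(\alpha,\beta)$. Under \eqref{AL}, the identity $\partial_\tau L_n=B_{n+1}L_n-L_nB_n$ holds with
\begin{gather*}
B_n=\begin{pmatrix}\omega+\gamma_n&-\ui v_n+\ui\zeta v_{n-1}\\\ui u_n-\ui\zeta^{-1}u_{n-1}&-\omega-\gamma_n\end{pmatrix},\\
\omega=\tfrac\ui2(2-\zeta-\zeta^{-1}),\qquad\gamma_n=\tfrac\ui2(u_{n-1}v_n+u_nv_{n-1}).
\end{gather*}
Again $B_n$ is traceless and lies in the Lie algebra of $\G$ when $|\zeta|=1$. So Lemma~\ref{L:evol} holds with $\Omega(z)=\frac12mhz+\ui\tau[1-\cosh(hz)]$. In particular, $a$ is conserved and Proposition~\ref{P:bounds} holds for \eqref{AL}.

In Proposition~\ref{P:stab}, we take $\tau_j=h_j^{-2}t_j$ and $m_j=0$, so that $\Omega_j(z)\to-\frac\ui2tz^2$. The proof of Theorem~\ref{T:main} then applies with the translation by $6h^{-2}t$ omitted.
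\end{proof}

\appendix
\section{Failure of convergence for \texorpdfstring{$s\leq-\frac12$}{s at most -1/2}}\label{S:sharp}

Here we prove Theorem~\ref{T:sharp}. The mechanism is the one behind norm inflation in \cite[Appendix A]{HGKV}: the integral $\int\phi\,dx$ is invariant under scaling, but it is not conserved by the complex equation \eqref{mKdV}.

Fix $F\in\Sc$ with $\wh F>0$ on $(1,3)$ and $\wh F=0$ elsewhere. As $\wh{F^2}\geq0$, with strict inequality on $(2,6)$,
\begin{equation}\label{mean}
\int|F|^2F'\,dx=\frac\ui2\int\xi\,\wh{F^2}(\xi)\wh F(\xi)\,\frac{d\xi}{2\pi}\neq0 .
\end{equation}

\begin{lemma}\label{L:delta}
For each $\eps>0$, there are $t_*\in(0,1]$ and $c_*\neq0$ with the following property. If $g$ is Schwartz and $\phi_\lambda$ solves \eqref{mKdV} with data $g(x)+\eps\lambda F(\lambda x)$, then
\[
\phi_\lambda(t_*\lambda^{-3})-\phi_\lambda(0)\to c_*\delta_0\quad\text{as $\lambda\to\infty$,}
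\]
in the sense of tempered distributions.
\end{lemma}

\begin{proof}
Let $q$ solve \eqref{mKdV} with data $\eps F$. By \eqref{mean}, we may choose $t_*$ so that
\[
c_*:=\pm6\int_0^{t_*}\!\!\int|q|^2q'\,dx\,dt\neq0 .
\]
The function $q_\lambda(t,x)=\lambda^{-1}\phi_\lambda(\lambda^{-3}t,\lambda^{-1}x)$ solves \eqref{mKdV} with data $\eps F+\lambda^{-1}g(\cdot/\lambda)$, which converge to $\eps F$ in $H^1$. By Theorem~\ref{T:WP}, $q_\lambda\to q$ in $C([0,1];H^1)$. For Schwartz $\chi$, the equation gives
\[
\int\bigl[\phi_\lambda(t_*\lambda^{-3})-\phi_\lambda(0)\bigr]\chi\,dx
=\int_0^{t_*}\!\!\int\lambda^{-3}q_\lambda\,\chi'''\bigl(\tfrac x\lambda\bigr)\pm6|q_\lambda|^2q_\lambda'\,\chi\bigl(\tfrac x\lambda\bigr)\,dx\,dt .
\]
The first term is $O(\lambda^{-5/2})$ and the second converges to $c_*\chi(0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sharp}]
Fix a small $\eps_0>0$ and a Schwartz function $\chi$ with $\chi(0)=1$. Take $\eps_j=2^{-j}\eps_0$ for part (i) and $\eps_j=\eps_0$ for part (ii). We will set
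\[
g_j(x)=\sum_{\nu=1}^j\eps_\nu\lambda_\nu F(\lambda_\nu x)\in\Sc\qtq{and}\phi_0=\lim_{j\to\infty}g_j .
\]
Let $\phi_j$ solve \eqref{mKdV} with data $g_j$, and let $t_j=t_*(\eps_j)\lambda_j^{-3}$. Starting from $h_0=1$, we choose $\lambda_j$ and $h_j$ recursively.

First choose $\lambda_j>\pi/h_{j-1}$ so large that
\begin{equation}\label{jump}
\|\phi_j(t_j)-\phi_j(0)\|_{H^{-1/2}}\geq j
\qtq{or}
\Bigl|\int[\phi_j(t_j)-\phi_j(0)]\chi\,dx\Bigr|\geq\tfrac12|c_*(\eps_0)|,
\end{equation}
in parts (i) and (ii), respectively. This is possible by Lemma~\ref{L:delta}; in part (i) we use that $\delta_0\notin H^{-1/2}$.

Next choose $h_j\leq\pi/(6\lambda_j)$ so small that the representative \eqref{phih} of the lattice solution with data $h_jg_j(h_jn)$ lies within $1/j$ of $\phi_j$ in $C([-1,1];L^2)$. This is possible by Theorem~\ref{T:smooth}.

As $\lambda_{j+1}>6\lambda_j$, the summands of $\phi_0$ have disjoint Fourier supports. Their $H^s$ norms are comparable to $\eps_j\lambda_j^{s+1/2}$, so $\phi_0$ lies in the stated spaces. For every $h$, the data \eqref{data} obey
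\[
\|\alpha(0)\|_{\ell^2}^2\ls h\sum_{\lambda_j\leq\pi/h}\eps_j^2\lambda_j\ls\eps_0^2 .
\]
Hence the lattice solutions are global if $\eps_0$ is small.

By construction, $P_{\leq\pi/(2h_j)}\phi_0=g_j$, and so $\|\phi^{h_j}-\phi_j\|_{C([-1,1];L^2)}\leq1/j$. Since $t_j\to0$, part (i) follows from \eqref{jump}. In part (ii), \eqref{jump} shows that the continuous functions $t\mapsto\int\phi^{h_j}(t)\chi\,dx$ are not equicontinuous at $t=0$. They therefore cannot converge uniformly on $[-T,T]$.
\end{proof}

\end{document}
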